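\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{ithm}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definit}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Card}{Card}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bX}{\mathbb X}
\newcommand{\DD}{\mathcal D}
\newcommand{\WW}{\mathcal W}
\newcommand{\VV}{\mathcal V}
\newcommand{\GR}{\overline{\mathcal{GR}}}
\newcommand{\SEKV}{\mathrm{SEKV}}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\ttt}{\mathrm t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ew}{\hat w}
\newcommand{\jb}{{\bar\jmath}}
\newcommand{\ib}{{\bar\imath}}
\newcommand{\val}[1]{\langle #1\rangle}
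\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\newcommand{\gA}{\mathtt A}
\newcommand{\gB}{\mathtt B}
\newcommand{\gAB}{\mathtt{AB}}
\newcommand{\gO}{\mathtt O}
\newcommand{\ga}{\mathtt a}
\newcommand{\gb}{\mathtt b}

\title{Common Serre weights and corners of Kisin varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an absolutely irreducible $2$-dimensional mod $p$ Galois
representation of an unramified $p$-adic field, together with a tame
principal series type. Caruso, David and M\'ezard parametrized their
common Serre weights by the combinatorial weights of a gene, and deduced
that the number of these weights is a multiplicative function of the
stratified Kisin variety. We derive both results, independently of each
other, from one short computation in base $p$. These authors also stated
that the number of weights is nondecreasing in the Kisin variety. We show
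that this is false in general, and prove it for genes with the same
fragmentation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix an odd prime $p$, an integer $f\geq 2$, and put $q=p^f$. Let $F$ be
the unramified extension of $\mathbb Q_p$ of degree $f$. We consider an
absolutely irreducible $2$-dimensional mod $p$ representation $\rhobar$ of
$G_F$, whose restriction to inertia is
$\omega_{2f}^h\oplus\omega_{2f}^{qh}$, and a tame inertial type
$\ttt=\omega_f^\gamma\oplus\omega_f^{\gamma'}$ with matching determinant.
In numerical terms,
\begin{equation}\label{eq:coh}
h\not\equiv 0 \pmod{q+1},\qquad
h\equiv\gamma+\gamma'+\tfrac{q-1}{p-1}\pmod{q-1}.
\end{equation}
Explicit recipes \cite{BDJ,BP} attach to $\rhobar$ and $\ttt$ two sets of
Serre weights $\DD(\rhobar)$ and $\DD(\ttt)$. By the Breuil--M\'ezard
conjecture, proved in this setting by Gee and Kisin \cite{GK}, their
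intersection $\DD(\ttt,\rhobar)$ governs the special fibre of the
potentially Barsotti--Tate deformation ring of $\rhobar$ of type $\ttt$.

For generic $\rhobar$, the Kisin variety $\GR(\ttt,\rhobar)$ has at most
one point, and Breuil and M\'ezard \cite{BM} read off $\DD(\ttt,\rhobar)$
from the shape of this point, an element of $\{\I,\II\}^f$. To treat the
other cases, Caruso, David and M\'ezard \cite{CDM2} introduced the
\emph{gene} $\bX$ of $(\ttt,\rhobar)$, a cyclic word of length $2f$ in the
letters $\gA$, $\gB$, $\gAB$, $\gO$. It yields equations for
$\GR(\ttt,\rhobar)$ in $(\PP^1)^f$, as well as the shape of each point. In
\cite{CDM3}, they related $\DD(\ttt,\rhobar)$ first to the gene and then
to the Kisin variety. Later, Le Hung, M\'ezard and Morra \cite{LMM} used
local models to show that the gene determines the deformation ring itself
when $\ttt$ is nonscalar and $p>16f+7$. Our purpose is to give a simpler
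proof of the main results of \cite{CDM3}.

\subsection*{Statement of the results}

Let $\WW(\bX)\subset\{0,1\}^f$ be the set of combinatorial weights of
$\bX$. The first result is \cite[Theorem~3]{CDM3}. It requires no
nondegeneracy assumption.

\begin{ithm}[\emph{cf.} Theorem~\ref{thm:bij}]\label{ithm:bij}
There is a canonical bijection between $\WW(\bX)$ and $\DD(\ttt,\rhobar)$.
\end{ithm}

Following \cite{CDM3}, write $\SEKV$ for the monoid, under products, of
subvarieties $\VV\subset(\PP^1)^n$ endowed with an upper semi-continuous
shape function $g:\VV(\overline{\mathbb F}_p)\to\{\I,\II\}^n$.

\begin{ithm}[\emph{cf.} Theorem~\ref{thm:kisin}]\label{ithm:kisin}
Every $\VV\in\SEKV$ has an explicit set of weights
$\WW(\VV)\subset\{0,1\}^n$, such that
$\WW(\VV\times\VV')=\WW(\VV)\times\WW(\VV')$ and such that
$\WW(\GR(\ttt,\rhobar))$ is in bijection with $\DD(\ttt,\rhobar)$ whenever
$\ttt$ is nondegenerate. In particular, $\Card\DD(\ttt,\rhobar)$ is the
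value at $\GR(\ttt,\rhobar)$ of a morphism of monoids
$\SEKV\to(\mathbb N,\times)$.
\end{ithm}

This is \cite[Theorem~2]{CDM3}, except that the morphism is there also
asserted to be nondecreasing. We do not prove this assertion, because it
is false as stated. The next result replaces it.

\begin{ithm}[\emph{cf.} Example~\ref{ex:counter} and
Theorem~\ref{thm:mono}]\label{ithm:mono}
For nondegenerate types, an inclusion
$\GR(\ttt,\rhobar)\subset\GR(\ttt^*,\rhobar^*)$ implies
$\Card\DD(\ttt,\rhobar)\leq\Card\DD(\ttt^*,\rhobar^*)$ provided that the
letter $\gO$ occupies the same positions in the two genes. Without this
proviso the inequality can fail, even if the inclusion respects the shapes.
\end{ithm}

\subsection*{The method}

The proof of Theorem~\ref{ithm:bij} in \cite{CDM3} maps a set of
``active'' sequences onto $\DD(\ttt,\rhobar)$, and then determines the
fibres of this map by case analysis. Theorem~\ref{ithm:kisin} is deduced
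by cutting the gene into fragments, bringing these to a reduced form,
reconstructing the reduced forms from the variety, and following the number
of weights through each reduction.

We start instead from a weight of $\ttt$, labelled by its \emph{profile}
$\eps\in\{0,1\}^f$, and describe the ways in which it can be a weight of
$\rhobar$. Two facts emerge. First, the bijection of
Theorem~\ref{ithm:bij} is just a translation of $(\Z/2\Z)^f$ (after a
shift of indices), so there are no fibres to determine. Second, the
solutions we find are \emph{corners} of the Kisin variety, that is, points
with all coordinates in $\{0,\infty\}$. This gives
Theorem~\ref{ithm:kisin} without fragments, reductions or recurrences, and
without using Theorem~\ref{ithm:bij}.

Several ingredients are borrowed. The sequences $d$ and $m$ of
\S\ref{sec:crit} are variants of the active sequences and mutations of
\cite[\S4]{CDM3}, and the change of variables \eqref{eq:change} comes from
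the same place. The word ``profile'' is taken from Caraiani, Emerton, Gee
and Savitt \cite{CEGS}. So is the idea of keeping the profiles which give
no weight: they show that these label the components of the stack of
Breuil--Kisin modules whose image on the Galois side has smaller dimension.
The only results we quote are the facts (K1)--(K3) of
\S\ref{ssec:corners}, which describe the Kisin variety and come from
\cite{CDM2}. They are not needed for Theorem~\ref{ithm:bij}.

\subsection*{Plan of the paper}

The definitions are recalled in \S\ref{sec:def}, and the basic computation
is done in \S\ref{sec:crit}. Theorem~\ref{ithm:bij} is proved in
\S\ref{sec:bij}, and Theorems~\ref{ithm:kisin} and~\ref{ithm:mono} in
\S\ref{sec:kisin}. These last two sections are independent.

\section{Expansions, weights and genes}\label{sec:def}

In this section, we restate the definitions of \cite[\S1]{CDM3} in terms
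of periodic expansions of rational numbers in base $p$.

\subsection{Periodic expansions}

A \emph{position} is an element $j$ of $\Z/2f\Z$. We put $\jb=j+f$ and
call $\{j,\jb\}$ the \emph{column} of $j$. All sequences are indexed by
positions, and $f$-periodic sequences are viewed as functions of the
column. For a real sequence $a$, set
$$\val a_j=\sum_{n\geq0}a_{j+n}\,p^{-n-1}.$$
The operator $a\mapsto\val a$ is inverse to $y\mapsto(py_j-y_{j+1})_j$. In
particular, $\val a_{j+1}\equiv p\val a_j\pmod 1$ if $a$ has integer
values.

Let $\xi_j$ and $\zeta_j$ be the fractional parts of
$p^j\big(\frac h{q^2-1}-\frac{\gamma'}{q-1}\big)$ and
$p^j\,\frac{\gamma-\gamma'}{q-1}$ respectively. We write $\xi=\val v$ and
$\zeta=\val c$, with digits $v_j,c_j\in\{0,\dots,p-1\}$. The sequences
$\zeta$ and $c$ are $f$-periodic. The conditions \eqref{eq:coh} say that
$(q-1)\xi_j\notin\Z$ and that
\begin{equation}\label{eq:kappa}
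\kappa_j=\zeta_j+\tfrac1{p-1}-\xi_j-\xi_\jb
\end{equation}
is an integer.

\subsection{The two recipes for Serre weights}

Serre weights are parametrized by pairs $(s,r)$, where $s\in\Z/(q-1)\Z$
and $r$ is an $f$-periodic sequence with values in $\{0,\dots,p-1\}$. We
number the digits in the direction of the gene, so that our $r_j$, $c_j$,
$\eps_j$ are the $r_{f-1-j}$, $c_{f-1-j}$, $\eps'_{f-1-j}$ of
\cite[\S1.2]{CDM3}.

The weight $(s,r)$ lies in $\DD(\rhobar)$ if there is a sequence $b$ such
that
\begin{equation}\label{eq:Drho}
\{b_j,b_\jb\}=\{0,r_j+1\}\ \text{ for all }j,\qquad
\frac h{q^2-1}\equiv\frac s{q-1}+\val b_0\pmod1.
\end{equation}

A \emph{profile} is an $f$-periodic sequence $\eps$ with values in
$\{0,1\}$. To it we attach
\begin{equation}\label{eq:Dt}
r_j=\begin{cases}
c_j-\eps_{j+1}&\text{if }\eps_j=0,\\
p-2-c_j+\eps_{j+1}&\text{if }\eps_j=1,
\end{cases}
\qquad
s=\gamma'+\frac{q-1}2\big(\eps_0+\val{c-r}_0\big).
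\end{equation}
We always have $-1\leq r_j\leq p-1$. The profile is \emph{admissible} if
no $r_j$ equals $-1$, and $\DD(\ttt)$ is the set of weights $(s,r)$ of
admissible profiles. (For $\gamma=\gamma'$ this includes a twist of the
Steinberg weight, as in the proofs of \cite{CDM3}.) The weight determines
the profile: the formula for $s$ gives $\eps_0$, and then $r_j$ and
$\eps_j$ give $\eps_{j+1}$. We may therefore identify $\DD(\ttt,\rhobar)$
with the set of \emph{common} profiles, meaning the admissible profiles
whose weight lies in $\DD(\rhobar)$.

\subsection{The gene}

\begin{definit}\label{def:gene}
The \emph{gene} $\bX=(X_j)$ is given by $X_j=\gA$, $\gAB$, $\gB$ or $\gO$
according as $\xi_j$ lies in the first, second, third or fourth of the
open intervals delimited by
$$0<\tfrac1{p(p-1)}<\tfrac1p<\tfrac1{p-1}<1.$$
\end{definit}

No $\xi_j$ is an endpoint, since $(q-1)\xi_j\notin\Z$ and the denominator
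of $\xi_j$ is prime to $p$.

\begin{rem}
This agrees with \cite[Definition~1.3.1]{CDM3}. In the notation used
there, $(q-1)\xi_j$ has integer part $\alpha_j$, and its fractional part
$\theta_j=1-\theta_\jb$ has digits $h_j,h_{j+1},\dots$ Hence $\iota_j=1$
means $\theta_j>1-\frac1p$, and $\iota_\jb=1$ means $\theta_j<\frac1p$. It
remains to note that our three inner endpoints, multiplied by $q-1$, are
$\frac\nu p+\frac1p$, $\frac{p-1}p\nu+(1-\frac1p)$ and $\nu+1$.
\end{rem}

From $p\xi_j=v_j+\xi_{j+1}$ we read off the following rules:
\begin{equation}\label{eq:rules}
\begin{array}{c|c|c|c|c}
X_j&\gA&\gAB&\gB&\gO\\ \hline
v_j&0&0&1&\geq1\\
X_{j+1}&\neq\gO&\gO&\neq\gO&\gO\text{ if }v_j=1
\end{array}
\end{equation}

\section{A criterion for common weights}\label{sec:crit}

The goal of this section is to attach to every profile $\eps$, admissible
or not, an explicit set $C_\eps$ on which one sees whether $\eps$ is common.

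\subsection{From profiles to sections}

A \emph{section} is a set $T$ of positions which contains exactly one
element of each column. It \emph{crosses} at $j\in T$ if $j+1\notin T$.
Two sections are \emph{neighbours} if they differ in exactly one column.
Given a section $T$ and a profile $\eps$, define $d=d(T,\eps)$ by
$$d_j=p\,\eps_j\quad\text{if }j\in T,\qquad
d_j=c_j+1-\eps_{j+1}\quad\text{if }j\notin T.$$
With $r$ as in \eqref{eq:Dt}, we have
\begin{equation}\label{eq:d}
0\leq d_j\leq p,\qquad |d_j-d_\jb|=r_j+1,\qquad
d_j+d_\jb=c_j+1+p\eps_j-\eps_{j+1}.
\end{equation}
We let $C_\eps$ be the set of sections $T$ such that
$\val{d(T,\eps)}_0\equiv\xi_0\pmod1$.

\begin{prop}\label{prop:common}
For a profile $\eps$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\eps$ is common;
\item $C_\eps$ is nonempty and $\eps$ is admissible;
\item $C_\eps$ is nonempty and does not contain two neighbours.
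\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:d}, the number $n_j=\min(d_j,d_\jb)$ equals
$\frac12(c_j-r_j+p\eps_j-\eps_{j+1})$, whence
$\val n_0=\frac{s-\gamma'}{q-1}$. As $T$ varies, $b=d-n$ runs over all
sequences with $\{b_j,b_\jb\}=\{0,r_j+1\}$, and the congruence
\eqref{eq:Drho} reads $\val d_0\equiv\xi_0$. So (a) and (b) are equivalent.

Changing $T$ in the column of $j$, with $0\leq j<f$, exchanges $d_j$ and
$d_\jb$. This adds $\pm(r_j+1)\,p^{f-1-j}/(q+1)$ to $\val d_0$. Since
$0\leq r_j+1\leq p$, this quantity is an integer exactly when $r_j=-1$. So
(b) and (c) are equivalent.
\end{proof}

\subsection{Carries}

A \emph{carry sequence} is a sequence $m$ with values in $\{0,1\}$ which
vanishes wherever $X_j=\gO$. If $T\in C_\eps$ and $d=d(T,\eps)$, then
$m=\val d-\xi$ is a carry sequence: it has integer values, and
$0\leq\xi_j+m_j\leq1+\frac1{p-1}$ because $0\leq d_j\leq p$. Moreover, by
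\eqref{eq:kappa} and the last formula of \eqref{eq:d},
\begin{equation}\label{eq:m}
d_j=v_j+pm_j-m_{j+1},\qquad m_j+m_\jb=\kappa_j+\eps_j.
\end{equation}

\begin{lem}\label{lem:cases}
Let $m$ be any carry sequence and put $d_j=v_j+pm_j-m_{j+1}$.
\begin{enumerate}[(i)]
\item If $X_j=\gO$, then $0<d_j<p$.
\item If $X_j\neq\gO$ and $m_{j+1}=v_j$, then $d_j=pm_j$.
\item If $X_j\neq\gO$ and $m_{j+1}\neq v_j$, then $d_j=pm_j\pm1$, and
$d_j\in[0,p]$ if and only if $m_j\neq v_j$.
\end{enumerate}
\end{lem}

\begin{proof}
We use \eqref{eq:rules}. In (i) we have $d_j=v_j-m_{j+1}$ with $v_j\geq1$,
and $v_j=1$ forces $X_{j+1}=\gO$, hence $m_{j+1}=0$. Case (ii) is clear.
In (iii) we have $m_{j+1}=1-v_j$, so $d_j=pm_j+2v_j-1$.
\end{proof}

\begin{prop}\label{prop:key}
A section $T$ lies in $C_\eps$ if and only if every $j\in T$ satisfies
$X_j\neq\gO$ and
$$v_j=\eps_{j+1}\quad\text{if }j+1\in T,\qquad
v_j=\kappa_{j+1}\quad\text{if }j+1\notin T.$$
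\end{prop}

\begin{proof}
Let $T\in C_\eps$ and $j\in T$. Since $d_j=p\eps_j$, we are in case (ii)
of Lemma~\ref{lem:cases}, so $X_j\neq\gO$, $m_j=\eps_j$ and $v_j=m_{j+1}$.
Thus $m=\eps$ on $T$, and \eqref{eq:m} gives $m=\kappa$ outside $T$. The
stated conditions follow.

Conversely, assume these conditions and define $m$ to be $\eps$ on $T$ and
$\kappa$ outside $T$. The sequences $(v_j+pm_j-m_{j+1})_j$ and $d(T,\eps)$
agree on $T$, and have the same sum on each column by \eqref{eq:kappa} and
\eqref{eq:d}. They are therefore equal, and $\val{d(T,\eps)}=\xi+m$.
\end{proof}

\section{From common weights to combinatorial weights}\label{sec:bij}

In this section we prove Theorem~\ref{ithm:bij}. Degenerate and nonviable
genes need no separate treatment.

\subsection{The set $\WW(\bX)$}

Put $\lambda_j=0$ if $X_j\in\{\gA,\gAB\}$ and $\lambda_j=1$ otherwise.
Thus $\lambda_j=v_j$ when $X_j\neq\gO$.

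\begin{definit}\label{def:W}
Consider the sequences $\ew$ with values in $\{\ga,\gb\}$ which have at
least one $\gb$ in each column and satisfy, for all $j$:
\begin{enumerate}[(E1)]
\item if the column of $j$ has no $\gO$ and $\ew_j=\ga$, then
$\ew_{j-1}=\ga\iff\lambda_{j-1}=\lambda_j$;
\item if the column of $j$ has no $\gO$ and $\ew_j=\ew_\jb=\gb$, then
$\ew_{j-1}\neq\ew_{\jb-1}\iff\lambda_{j-1}=\lambda_{\jb-1}$;
\item if $X_j=\gO$, then $X_\jb\neq\gO$, $\ew_\jb=\gb$, and
$\ew_{j-1}=\ga\iff X_{j-1}=\gO$.
\end{enumerate}
To such a sequence attach $w$, defined by $w_j=1$ if $\ew_j=\ew_\jb$ and
$w_j=0$ otherwise. The set of all these $w$ is $\WW(\bX)$.
\end{definit}

This is the recursive definition of \cite[\S2.1 and \S A.1]{CDM3} written
out. The set denoted there by $W_i^\square$ collects the words
$(w_0,\dots,w_i)$ of the partial sequences $\ew$ whose $i$-th column is
$\square$. Rule (E1) is the recurrence for $\square=(\ga,\gb)$ and
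$(\gb,\ga)$, and (E2) is the recurrence for $(\gb,\gb)$. Rule (E3) gives
the initial and final conditions on each fragment, and makes $\WW(\bX)$
empty if a column contains $\gO$ twice. For a gene without $\gO$, the
final condition is the periodicity of $\ew$.

\subsection{The bijection}

\begin{thm}\label{thm:bij}
The formula
\begin{equation}\label{eq:bij}
w_j\equiv\eps_{j+1}+\kappa_{j+1}+\lambda_j+\lambda_\jb+1\pmod2
\end{equation}
defines a bijection $\eps\mapsto w$ from $\DD(\ttt,\rhobar)$ onto
$\WW(\bX)$.
\end{thm}

\begin{proof}
The formula defines a permutation of $\{0,1\}^f$, so we only have to
identify the image of the common profiles. We match the sequences $\ew$
with values in $\{\ga,\gb\}$ and the sequences $m$ with values in
$\{0,1\}$ by the rule
\begin{equation}\label{eq:change}
\ew_j=\gb\iff m_{j+1}=\lambda_j.
\end{equation}
The word attached to $\ew$ is then given by
\begin{equation}\label{eq:w}
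w_j\equiv m_{j+1}+m_{\jb+1}+\lambda_j+\lambda_\jb+1\pmod2.
\end{equation}
The equivalences in (E1), (E2) and (E3) become respectively $m_j\neq v_j$,
$m_j\neq m_\jb$ and $m_j=0$; for the last one, recall that $\gO$ is always
preceded by $\gAB$ or $\gO$. Away from $\gO$, the letters $\gb$ and $\ga$
correspond to cases (ii) and (iii) of Lemma~\ref{lem:cases}. By that
lemma, the conditions of Definition~\ref{def:W} say exactly that $m$ is a
carry sequence and that $d_j=v_j+pm_j-m_{j+1}$ satisfies:
\begin{itemize}
\item[$(\ast)$] for all $j$, the integers $d_j$ and $d_\jb$ are distinct
elements of $[0,p]$, and at least one of them is $0$ or $p$.
\end{itemize}

If $\eps$ is common and $T\in C_\eps$, then $d(T,\eps)$ satisfies $(\ast)$
by \eqref{eq:d}. Its carry sequence thus gives an element of $\WW(\bX)$,
which is \eqref{eq:bij} by \eqref{eq:m} and \eqref{eq:w}.

Conversely, let $w\in\WW(\bX)$ come from $m$ and $d$, and put
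$\eps_j=m_j+m_\jb-\kappa_j$. Then \eqref{eq:bij} holds. The integers
$u_j=d_j+d_\jb-1$ lie in $[0,2p-2]$, and $\val u=\zeta+\eps$ by
\eqref{eq:kappa}. If they all equal $2p-2$, we subtract $p-1$ from every
$d_j$ and $1$ from every $m_j$; this preserves $(\ast)$, the relation
$\val d=\xi+m$ and the parity of $\eps$. We may thus assume that
$0\leq\zeta_j+\eps_j<2$ for all $j$, so that $\eps$ is a profile. Now
$d_j+d_\jb=c_j+1+p\eps_j-\eps_{j+1}$, and an unordered pair of elements of
$[0,p]$ containing $0$ or $p$ is determined by its sum. Hence
$d=d(T,\eps)$ for some section $T$. We have $T\in C_\eps$ because
$\val d=\xi+m$, and $\eps$ is admissible because $d_j\neq d_\jb$. By
Proposition~\ref{prop:common}, $\eps$ is common.
\end{proof}

\begin{rem}
The inverse bijection is the map $\mathcal S$ of \cite[\S2.3]{CDM3}.
Indeed, let $\delta_j$ be $1$ if $\lambda_j=\lambda_\jb$ and $0$
otherwise. By \eqref{eq:w}, $w_{j-1}=\delta_{j-1}$ means $m_j=m_\jb$. If
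$X_j=\gO$, then $(d_j,d_\jb)=(v_j-w_j,\,pm_\jb)$; in a column without
$\gO$, the entries of $d$ are given by Lemma~\ref{lem:cases}. So
$r_j=|d_j-d_\jb|-1$ takes the values prescribed in \cite[Figure~1]{CDM3}:
$$\begin{array}{c|c|c}
&w_{j-1}=\delta_{j-1}&w_{j-1}\neq\delta_{j-1}\\ \hline
X_j=\gO&v_j-1-w_j&p-1-v_j+w_j\\
\text{no $\gO$ in the column}&(p-1)w_j&p-2+w_j
\end{array}$$
The parameter $s$ is specified there through one coordinate of the
profile, in one of two ways. If $c_j\neq\frac{p-1}2$, then $\eps_j=0$
exactly when $r_j\in\{c_j,c_j-1\}$; this agrees with \eqref{eq:Dt}. If
$X_j=\gO$, then $\eps_j=0$ exactly when $w_{j-1}=\delta_{j-1}$; this holds
here because $m_j=0$ and $m_\jb=\eps_j$.
\end{rem}

\begin{ex}
In \cite[Example~2.3.2]{CDM3}, where $p=5$ and $f=7$, one finds
$c=(3,4,0,3,1,2,4)$, $\kappa=(0,1,0,0,0,0,1)$ and
$\delta=(1,1,0,0,0,1,1)$. The word $w=(0,0,1,0,0,0,1)$ corresponds to
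$\eps=(0,0,1,1,0,0,0)$, hence to $r=(3,3,4,0,1,2,4)$ and $s=77758$. After
reversing $r$, this is the first weight listed there.
\end{ex}

\section{Application to Kisin varieties}\label{sec:kisin}

We now prove Theorems~\ref{ithm:kisin} and~\ref{ithm:mono}. Throughout
this section, $\ttt$ is \emph{nondegenerate}: some $c_j$ lies outside
$\{0,1,p-2,p-1\}$. Then $p\geq5$ and $\ttt$ is nonscalar, as required in
\cite{CDM2}. Moreover the gene contains $\gO$, since otherwise
\eqref{eq:kappa} would put every $\zeta_j$ within $\frac1{p-1}$ of an
integer. This last property is the only one our arguments use.

\subsection{Corners of the Kisin variety}\label{ssec:corners}

The \emph{dominant letter} $D_j$ is whichever of $\gA$ and $\gB$ occurs
more often in the column of $j$, with $D_j=D_{j+1}$ in case of a tie. Put
$\mu_j=1$ if $X_j=D_{j+1}$, and $\mu_j=0$ otherwise (in particular if
$X_j\in\{\gAB,\gO\}$).

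A \emph{corner} of a subvariety of $(\PP^1)^n$ is a point of it whose
coordinates are all $[1:0]$ or $[0:1]$. On $(\PP^1)^f$ we use the
coordinates $\mathrm{pr}_i=[x_i:x_\ib]$ for $0\leq i<f$, and we identify a
corner with the section $\{j: x_j\neq0\}$. We need the following facts on
$\VV=\GR(\ttt,\rhobar)$ and its shape function $g=(g_i)_{0\leq i<f}$.

\begin{enumerate}[(K1)]
\item $\VV$ is defined in $(\PP^1)^f$ by the equations $x_j=0$ for
$X_j=\gO$, and $\mu_j\,x_j\,x_{\jb+1}=\mu_\jb\,x_\jb\,x_{j+1}$ for all $j$
\cite[Th\'eor\`eme~2.2.1]{CDM2}.
\item A corner $T$ of $\VV$ has $g_i(T)=\II$ if and only if it crosses in
the column of $i$. This is the description of the shape in
\cite[Proposition~5.2.5]{CDM2}, restricted to corners.
\item $\VV$ is connected \cite[Corollaire~2]{CDM2}. This is used only in
Theorem~\ref{thm:mono}.
\end{enumerate}

In \cite[\S3.1.1]{CDM3}, the second equation of (K1) is imposed only when
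$D_j=D_{j+1}$; in the other case ours reads $0=0$. The meaning of (K2) is
as follows. The \'etale $\varphi$-module of $\rhobar$ has a basis indexed
by positions, which Frobenius permutes cyclically up to monomials. The
corner $T$ is a lattice spanned by monomial multiples of these vectors, on
which the descent datum acts by one character of $\ttt$ for $j\in T$ and
by the other for $j\notin T$. Its $i$-th Frobenius matrix is thus
antidiagonal (shape $\II$) if $T$ crosses, and diagonal (shape $\I$) if not.

By (K1), a section is a corner of $\VV$ if and only if it avoids $\gO$ and
crosses only at positions $j$ with $\mu_j=0$.

\begin{prop}\label{prop:corners}
The set $C_\eps$ consists of the corners $T$ of $\VV$ such that
$v_j=\eps_{j+1}$ whenever $j$ and $j+1$ both lie in $T$.
\end{prop}

\begin{proof}
Let $T$ be a section which avoids $\gO$ and crosses at $j$. By
Proposition~\ref{prop:key}, it suffices to show that $\mu_j=0$ if and only
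if $v_j=\kappa_{j+1}$. Since $T$ exists, no column contains $\gO$ twice,
and so none contains $\gAB$ twice. Put $\eta_i=\xi_i+\xi_\ib-\frac1{p-1}$,
so that $\kappa_i=-\lfloor\eta_i\rfloor$.

If $X_j=\gAB$, then $\mu_j=v_j=0$. The next column contains exactly one
$\gO$, so $0<\eta_{j+1}<1$ and $\kappa_{j+1}=0$, as required.

Otherwise $X_j\in\{\gA,\gB\}$, and the next column has no $\gO$. In any
column without $\gO$ we have $|\eta_i|<1$, and we claim that $\eta_i<0$ if
$D_i=\gA$ and $\eta_i>0$ if $D_i=\gB$. When only one of the letters $\gA$,
$\gB$ occurs in the column, this follows from
$\frac1{p(p-1)}+\frac1p=\frac1{p-1}$. When both occur, the next column has
no $\gO$, $D_{i+1}=D_i$ and $\eta_{i+1}=p\eta_i$, and we conclude by
induction on the distance to the next $\gO$. Thus $\kappa_{j+1}$ is $1$ or
$0$ according as $D_{j+1}$ is $\gA$ or $\gB$, whereas $v_j$ is $0$ or $1$
according as $X_j$ is $\gA$ or $\gB$.
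\end{proof}

\subsection{The weights of a stratified variety}

\begin{definit}
Let $\VV\subset(\PP^1)^n$ be any element of $\SEKV$, and let $C$ be its
set of corners. If the pair $(\mathrm{pr}_i,g_i)$ takes exactly three
values on $C$, let $\phi_i:C\to\{0,1\}$ be the indicator function of
$\mathrm{pr}_i=[1:0]$. Otherwise let $\phi_i=0$. For $w\in\{0,1\}^n$, put
$$C^w=\big\{\,x\in C\ :\ \phi_i(x)=w_i\text{ for all $i$ such that }
g_i(x)=\I\,\big\}.$$
We let $\WW(\VV)$ be the set of $w$ such that $C^w$ is nonempty and does
not contain two points which differ in exactly one coordinate.
\end{definit}

\begin{thm}\label{thm:kisin}
\begin{enumerate}[(1)]
\item We have $\WW(\VV\times\VV')=\WW(\VV)\times\WW(\VV')$ for all
$\VV,\VV'\in\SEKV$.
\item There are constants $a_i$ such that the formula
$w_i\equiv\eps_{i+1}+a_i\pmod2$ defines a bijection from
$\DD(\ttt,\rhobar)$ onto $\WW(\GR(\ttt,\rhobar))$.
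\end{enumerate}
\end{thm}

\begin{proof}
(1) If a factor has no corner, both sides are empty. Otherwise the
functions $\phi_i$ of the product are those of the factors, so the set
attached to $(w,w')$ is the product of the sets attached to $w$ and $w'$.
A product of two nonempty sets contains two neighbours if and only if one
of the factors does.

(2) Fix $i$. We claim that $v_j+\phi_i(T)$ has constant parity $a_i$ as
$T$ runs over the corners with $g_i(T)=\I$, where $j$ denotes the element
of $T$ in $\{i,\ib\}$. This is clear unless both $j=i$ and $j=\ib$ occur,
so assume that they do. Then the columns of $i$ and $i+1$ have no $\gO$,
whence $X_i,X_\ib\in\{\gA,\gB\}$. All corners agree in a column containing
$\gO$. Starting from such a column, we may therefore follow one corner up
to the column of $i$, and another one from the column of $i+1$ onwards.
This shows that, for $j\in\{i,\ib\}$, some corner crosses at $j$ if and
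only if $\mu_j=0$. By (K2), the pair $(\mathrm{pr}_i,g_i)$ takes
$4-\mu_i-\mu_\ib$ values on $C$. This number is $3$ exactly when
$v_i\neq v_\ib$, which proves the claim.

By the claim and Proposition~\ref{prop:corners}, we have $C_\eps=C^w$ for
$w_i\equiv\eps_{i+1}+a_i$. We conclude by Proposition~\ref{prop:common}.
\end{proof}

\subsection{About monotony}

We begin with a counterexample to \cite[Theorem~3.2.6(2)]{CDM3}, whose
proof is left to the reader there. It also contradicts
\cite[Corollary~3.2.8]{CDM3} and the word ``nondecreasing'' in
\cite[Theorem~2]{CDM3}.

\begin{ex}\label{ex:counter}
Take $p\geq5$, $f=3$, $\gamma'=0$, and the two exponents $h=3p^5+3p^3+3p$
and $h^*=3p^5+3p^3+p^2$. In each case $\gamma$ is determined by
\eqref{eq:coh}. We find $c=(2,2,2)$ and $c^*=(2,p-1,2)$, so both types are
nondegenerate. With positions $0,1,2$ on the top row, the genes are
$$\bX=\begin{pmatrix}\gO&\gAB&\gO\\ \gAB&\gO&\gAB\end{pmatrix},\qquad
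\bX^*=\begin{pmatrix}\gO&\gAB&\gO\\ \gB&\gA&\gAB\end{pmatrix}.$$
The first Kisin variety is the single corner $T=\{1,3,5\}$. The second is
the line $x_0=x_2=0$, which contains $T$. As $T$ crosses everywhere, its
shape is $(\II,\II,\II)$ in both varieties. For the same reason it lies in
every $C_\eps$ in both cases, so all admissible profiles are common. There
are $8$ of them for the point. There are only $6$ for the line, since
$c_1^*=p-1$ excludes $(\eps_1,\eps_2)=(1,0)$.
\end{ex}

The inequality does hold when the two genes are cut into fragments at the
same places, which is the situation of \cite[Theorem~3.2.6(1)]{CDM3}.

\begin{thm}\label{thm:mono}
Let $\VV=\GR(\ttt,\rhobar)$ and $\VV^*=\GR(\ttt^*,\rhobar^*)$, where
$\ttt$ and $\ttt^*$ are nondegenerate. If $\VV\subset\VV^*$ and the letter
$\gO$ occupies the same positions in the two genes, then
$\Card\DD(\ttt,\rhobar)\leq\Card\DD(\ttt^*,\rhobar^*)$.
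\end{thm}

\begin{proof}
We may assume that $\VV$ has a corner and, after shifting the indices,
that the column of $0$ contains $\gO$. We encode a section $T$ avoiding
$\gO$ by its rows $z_0,\dots,z_f\in\{0,1\}$, defined by $i+z_if\in T$.
When the column of $i$ contains $\gO$, the value of $z_i$ is imposed, and
we say that $z_i$ is \emph{pinned}. This is the case for $z_0$ and $z_f$.

By Proposition~\ref{prop:corners}, the two values of $\eps_{i+1}$ impose
on $(z_i,z_{i+1})$ the two items of one of the following \emph{menus}:
$$\begin{array}{c|c|cc}
&\text{crossings allowed by (K1)}&\multicolumn{2}{c}{\text{items}}\\ \hline
\mathrm F&\text{all}&\text{no condition}&z_{i+1}\neq z_i\\
\mathrm H_a&\text{only from row }a&z_i=a&z_{i+1}\neq a\\
\mathrm E&\text{none}&z_{i+1}=z_i&\text{impossible}
\end{array}$$
Only crossings avoiding $\gO$ are considered here, and $\mathrm H_a$ is
used only when neither variable is pinned. If $z_{i+1}$ is pinned, the menu
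is $\mathrm F$, because a crossing can then only start from $\gAB$. Call a
choice of one item in each menu \emph{good} if the resulting system has a
solution and involves every unpinned variable. By
Proposition~\ref{prop:common}, good choices correspond to common profiles.

\smallskip
\emph{Step 1. In any list of menus, replacing the $i$-th one by
$\mathrm F$ does not decrease the number of good choices.} Fix the items in
the other menus. They form two independent systems, one in $z_0,\dots,z_i$
and one in $z_{i+1},\dots,z_f$. Assume that the old menu is not
$\mathrm F$ and that at least one of its items completes them to a good
choice. If $z_i$ or $z_{i+1}$ is unpinned and absent from these systems,
then only one old item is good, and the new item $z_{i+1}\neq z_i$ is good.
Otherwise, the item ``no condition'' is good. If in addition both old items
are good, the old menu is some $\mathrm H_a$, and the two systems have
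solutions with $z_i=a$ and $z_{i+1}\neq a$ respectively. So
$z_{i+1}\neq z_i$ is good as well.

\smallskip
\emph{Step 2.} We replace the $i$-th menu of $\VV$ by that of $\VV^*$, for
$i=f-1,\dots,0$ in this order, and check that the number of good choices
never decreases. Any $(z_0,\dots,z_k)$ satisfying an item in each of the
first $k$ menus of $\VV$ extends to a corner of $\VV$: stay in the same
row, except when a pinned variable forbids it. Hence, at stage $i$, the
solutions only involve values of $z_i$ which are taken on corners of
$\VV$. Moreover, a crossing from such a value which is allowed for $\VV$
is allowed for $\VV^*$.

Suppose that $z_i$ takes a single value $a$ on the corners of $\VV$. Then
it is pinned or involved in every solvable system on its left, so we may
substitute $a$ for it in the $i$-th menu. This menu then acts as
$\mathrm F$ if it allows crossing from row $a$, and as $\mathrm E$ if not.
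The replacement thus either has no effect or is covered by Step~1.

Suppose that $z_i$ takes both values. Then the menu stays the same,
becomes $\mathrm F$, or passes from $\mathrm E$ to some $\mathrm H_a$. The
last case cannot occur. Indeed, by (K3), $\VV$ has a point with
$x_ix_\ib\neq0$. In case $\mathrm E$, the equation (K1) gives
$x_{i+1}x_{\ib+1}\neq0$ at this point, whereas in case $\mathrm H_a$ one
of $x_ix_{\ib+1}$ and $x_\ib x_{i+1}$ vanishes on $\VV^*$.
\end{proof}

\begin{thebibliography}{CDM21}

\bibitem[BDJ]{BDJ} K.~Buzzard, F.~Diamond, F.~Jarvis, \emph{On Serre's
conjecture for mod $\ell$ Galois representations over totally real
fields}, Duke Math. J. \textbf{155} (2010), 105--161.

\bibitem[BM]{BM} C.~Breuil, A.~M\'ezard, \emph{Multiplicit\'es modulaires
raffin\'ees}, Bull. Soc. Math. France \textbf{142} (2014), 127--175.

\bibitem[BP]{BP} C.~Breuil, V.~Pa\v{s}k\=unas, \emph{Towards a modulo $p$
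Langlands correspondence for $\mathrm{GL}_2$}, Mem. Amer. Math. Soc.
\textbf{216} (2012).

\bibitem[CDM18]{CDM2} X.~Caruso, A.~David, A.~M\'ezard, \emph{Vari\'et\'es
de Kisin stratifi\'ees et d\'eformations potentiellement Barsotti--Tate},
J. Inst. Math. Jussieu \textbf{17} (2018), 1019--1064; arXiv:1506.08401.

\bibitem[CDM21]{CDM3} X.~Caruso, A.~David, A.~M\'ezard,
\emph{Combinatorics of Serre weights in the potentially Barsotti--Tate
setting}, arXiv:2105.04147. All references are to the version of May 2021.

\bibitem[CEGS]{CEGS} A.~Caraiani, M.~Emerton, T.~Gee, D.~Savitt,
\emph{Components of moduli stacks of two-dimensional Galois
representations}, arXiv:2207.05237.

\bibitem[GK]{GK} T.~Gee, M.~Kisin, \emph{The Breuil--M\'ezard conjecture
for potentially Barsotti--Tate representations}, Forum Math. Pi
\textbf{2} (2014), e1.

\bibitem[LMM]{LMM} B.~V.~Le Hung, A.~M\'ezard, S.~Morra, \emph{Local model
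theory for non-generic tame potentially Barsotti--Tate deformation rings},
arXiv:2311.16617.

\end{thebibliography}

\end{document}
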